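\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\deff}{\stackrel{\mathrm{def}}{=}}

\title{A Short Proof of the Jiang--Vardy Bound\\ on the Size of Binary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $A_2(n,d)$ for the largest number of binary words of length $n$ at
pairwise distance at least $d$, and $V(n,r)$ for the number of words of
weight at most $r$. Jiang and Vardy proved that
\[
A_2(n,d)\ \ge\ c\,\frac{2^n}{V(n,d-1)}\,\log_2 V(n,d-1)
\]
for $d/n\le 0.499$. We give a self-contained proof of about one page, with
a single constant $c>0$ for the whole range. We use the recent construction
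of Yuan and Zhu and of Saglam, in which one parity check removes all short
words from a random linear code. We reduce its analysis to one count of
triples, which rests on the inequality $(1-z)^3\ge0$ and the inequality of
arithmetic and geometric means. The finite-length bound of Jiang and Vardy
is also recovered, for linear codes.
\end{abstract}

\section{Introduction}

Let $A_2(n,d)$ be the largest size of a subset of $\F_2^n$ whose words are
at Hamming distance at least $d$ from one another, and put
\[
V(n,r)\ \deff\ \sum_{i=0}^{r}\binom ni .
\]
The bound of Gilbert~\cite{Gilbert} and Varshamov~\cite{Varshamov} is
$A_2(n,d)\ge 2^n/V(n,d-1)$. In 2004, Jiang and Vardy~\cite{JV} multiplied
it by a factor of order $\log V(n,d-1)$, which is linear in $n$ when $d/n$
is fixed. The purpose of this paper is to prove their theorem as simply as
we can. We obtain it from the following explicit bound.

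\begin{theorem}\label{explicit}
Let $r=d-1$ and $\delta=r/n$, and suppose that $0<\delta<1/2$. Put
\[
\beta(\delta)\ \deff\ \frac{(2-\delta)^3}{27\,\delta(1-\delta)^2}.
\]
Then some binary linear code of length $n$ and minimum distance at least
$d$ has size at least
\begin{equation}\label{eq:explicit}
\frac{2^n}{V(n,r)}\cdot\frac{r\ln\beta(\delta)-4\ln(4r)}{8}.
\end{equation}
\end{theorem}

Note that $\beta(\delta)$ is the cube of the ratio between the arithmetic
and geometric means of $\delta$, $1-\delta$, $1-\delta$. Hence
$\beta(\delta)>1$, and \eqref{eq:explicit} gains a factor linear in $n$ for
every fixed $\delta<1/2$. A few more lines give the uniform statement.

\begin{theorem}[Jiang--Vardy]\label{main}
There is an absolute constant $c>0$ such that all positive integers $n$ and
$d$ with $d/n\le0.499$ satisfy
\begin{equation}\label{eq:main}
A_2(n,d)\ \ge\ c\,\frac{2^n}{V(n,d-1)}\,\log_2V(n,d-1).
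\end{equation}
\end{theorem}

\begin{remark}
No lower bound on $d$ is assumed. The codes in our proof are linear, and
$0.499$ may be replaced by any constant below $1/2$, with a change in $c$
only.
\end{remark}

Section~II reviews the known proofs and says what we take from them.
Section~III reduces the problem to counting triples of short words with a
given sum. Section~IV counts these triples and completes the proofs of
Theorems~\ref{explicit} and~\ref{main}. These two sections use no result
from the literature. Section~V, which is not needed for the main theorem,
treats the finite-length bound of~\cite{JV} and larger alphabets.

\section{Comparison with Earlier Proofs}

Jiang and Vardy~\cite{JV} regard a code as an independent set in a graph.
They apply the theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}, as
extended to graphs with few triangles. To bound the number of triangles,
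they split a triple binomial sum into ranges, estimate each range by
entropy, and check two inequalities numerically. Vu and Wu~\cite{VW}
extended the result to all alphabets and removed the numerical step. For
fixed $d/n$, Kim, Liu, and Tran~\cite{KLT} replaced the calculation by a
concentration inequality on slices of the cube. All three proofs need a
theorem on independent sets in locally sparse graphs.

A second line of work concerns linear codes. (For lattices, a gain linear
in the dimension goes back to Schmidt~\cite{Schmidt}.) Gaborit and
Z\'emor~\cite{GZ} gained a factor of order $n$ at rate $1/2$, for special
lengths. Hao, Huang, Livshyts, and Tikhomirov~\cite{HHLT}, and later Yuan
and Zhu~\cite{YZ1}, gained a factor of order $\sqrt n$ for fixed $d/n$.

The work closest to ours is that of Yuan and Zhu~\cite{YZ2} and
Saglam~\cite{Saglam}, who gain a factor of order $n$. Both take a union
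bound over minimal dependent sets of short words in a random linear code,
and then remove all short words at the cost of one dimension. \emph{This
construction and this union bound are theirs}, and we use both in
Section~III. The remaining difficulty is to bound the number of dependent
sets of each size. Yuan and Zhu, who treat fixed $d/n$ and large $n$,
import from \cite[Lemma~3.3]{YZ1} an exponential tail bound for sums of $k$
random words of a Hamming ball, for every $2\le k\le n$. Saglam uses
Fourier inversion together with the moment and tail inequalities of
Kirshner and Samorodnitsky~\cite{KS}. That result covers
$\log n\ll d\le(1/2-\varepsilon)n$, and within this range it is stronger
than \eqref{eq:main} when $d=o(n)$.

Our contribution is to settle this counting step in a few lines
(Lemma~\ref{triples} and Proposition~\ref{ratio}), in a form that holds for
every $d$ in the range of Theorem~\ref{main}. The resulting proof needs no
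graph theory, Fourier analysis, concentration theorem, or entropy estimate.
The devices we use have precedents. Fixing all but two summands appears
in~\cite{HHLT}, a coordinatewise count of words with a prescribed sum
appears in~\cite{GZ}, and exponential weighting is the familiar idea behind
Chernoff's bound. What makes the calculation short is a choice of weight
for which all $n$th powers cancel.

\section{Gilbert--Varshamov Bound and Independent Short Codewords}

From now on, $|x|$ is the Hamming weight of $x$, and
\[
r=d-1,\qquad B=\{x\in\F_2^n:|x|\le r\},\qquad V=|B|=V(n,r).
\]
A linear code has minimum distance at least $d$ exactly when it meets $B$
only in $\zero$. For $u\in\F_2^n$, let $T(u)$ be the number of triples
$(x,y,w)\in B^3$ with $x+y+w=u$, and put
\[
T\ \deff\ \max_u T(u),\qquad L\ \deff\ \ln\frac{V^2}{T}.
\]
Two words of such a triple determine the third, and every triple
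$(x,x,\zero)$ has sum $\zero$. Thus $V\le T\le V^2$, and so $0\le L<V$. The
next proposition is the argument of \cite{YZ2,Saglam}, arranged so that it
depends on $T$ alone.

\begin{proposition}\label{code}
Some linear code of length $n$ and minimum distance at least $d$ has size
at least $\dfrac{2^n}{V}\cdot\dfrac L4$.
\end{proposition}

\begin{proof}
We may assume that $L>0$. Choose the positive integer $m$ for which
$\lambda=V/2^m$ satisfies $L/2\le\lambda<L$. Let $H$ be a uniformly random
binary $m\times n$ matrix, and let $K$ be the set of nonzero $x\in B$ with
$Hx=\zero$.

Call a set of $k\ge2$ words of $B$ \emph{bad} if it is linearly independent
and its sum lies in $B$. If $K$ is linearly dependent, then it contains a
bad set: take a minimal dependent subset, which has at least three words
and sum $\zero$, and drop one word.

There are at most $V^{k-2}T$ tuples $(x_1,\dots,x_k)\in B^k$ whose sum $w$
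lies in $B$, because fixing $x_3,\dots,x_k$ fixes $x_1+x_2+w$. So there are
at most $V^{k-2}T/k!$ bad sets of size $k$. Each of them, being
independent, lies in the kernel of $H$ with probability $2^{-mk}$.
Therefore
\begin{equation}\label{eq:union}
\Pr[K\text{ is dependent}]
\ \le\ \frac{T}{V^2}\sum_{k\ge2}\frac{\lambda^k}{k!}
\ \le\ e^{\lambda-L}\ <\ 1 .
\end{equation}

Fix an $H$ for which $K$ is independent. Then some $h\in\F_2^n$ satisfies
$h\cdot x=1$ for all $x\in K$. The code $\{x: Hx=\zero,\ h\cdot x=0\}$
meets $B$ only in $\zero$, and its size is at least
$2^{n-m-1}=2^n\lambda/(2V)\ge 2^nL/(4V)$.
\end{proof}

\section{How Many Triples Have a Given Sum?}

It remains to show that $T$ is much smaller than $V^2$.

\begin{lemma}\label{triples}
If $0<z\le1$, then $T\le z^{-3r}(1+3z^2)^n$.
\end{lemma}

\begin{proof}
A triple in $B^3$ has total weight at most $3r$. Summing over all triples
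of words of $\F_2^n$ with sum $u$, one coordinate at a time, we get
\[
z^{3r}\,T(u)\ \le\sum_{x+y+w=u}z^{|x|+|y|+|w|}
\ =\ (1+3z^2)^{n-|u|}\,(3z+z^3)^{|u|}.
\]
The lemma follows, since $(1+3z^2)-(3z+z^3)=(1-z)^3\ge0$.
\end{proof}

\begin{proposition}\label{ratio}
If $\delta=r/n$ satisfies $0<\delta<1/2$, then
$V^2/T\ge\beta(\delta)^{r/2}/(4r)^2$.
\end{proposition}

\begin{proof}
A binomial variable with parameters $n$ and $\delta$ has mean $r$, so by
Markov's inequality it lies in $\{0,\dots,2r-1\}$ with probability at least
$1/2$. Its most likely value is $r$, and therefore
$\binom nr\delta^r(1-\delta)^{n-r}\ge1/(4r)$. With $t=\delta/(1-\delta)<1$,
this gives
\begin{equation}\label{eq:volume}
V\ \ge\ \binom nr\ \ge\ \frac{t^{-r}(1+t)^n}{4r}.
\end{equation}
Now choose $z>0$ so that $1+3z^2=(1+t)^2$, that is, $z^2=t(2+t)/3<1$. When
we combine \eqref{eq:volume} with Lemma~\ref{triples}, the $n$th powers
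cancel:
\[
(4r)^2\,\frac{V^2}{T}\ \ge\ \Bigl(\frac{z^6}{t^4}\Bigr)^{r/2}
=\ \Bigl(\frac{(2+t)^3}{27\,t}\Bigr)^{r/2}
=\ \beta(\delta)^{r/2}.\qedhere
\]
\end{proof}

Propositions~\ref{code} and~\ref{ratio} together prove
Theorem~\ref{explicit}.

\begin{proof}[Proof of Theorem~\ref{main}]
For $d=1$ the right-hand side of \eqref{eq:main} is zero, so let $r\ge1$.
Since $V\ge2^r$ and $\delta^rV\le(1+\delta)^n\le e^r$, we have
\[
r\le\log_2V\qquad\text{and}\qquad \ln V\le r\ln(e/\delta).
\]
The function $\ln\beta(\delta)/\ln(e/\delta)$ is continuous and positive on
$(0,0.499]$, and it tends to $1$ as $\delta\to0$. It is therefore at least
some absolute constant $\kappa>0$ on this interval. Hence
\[
r\ln\beta(\delta)-4\ln(4r)\ \ge\ \kappa\ln V-4\ln(4\log_2V)
\ \ge\ \frac{\kappa}{2}\ln V
\]
once $V$ exceeds an absolute constant, and then \eqref{eq:explicit} gives
\eqref{eq:main}. As $V>n$, only finitely many pairs $(n,d)$ remain. After
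decreasing $c$, the repetition code serves for all of them.
\end{proof}

\begin{remark}
Jiang and Vardy observed that their graph abruptly ceases to be locally
sparse at $\delta=1/2$. In the proof above, this threshold is the case of
equality, $\delta=1-\delta$, in the inequality of arithmetic and geometric
means.
\end{remark}

\section{Generalizations and Open Problems}

Jiang and Vardy also give a finite-length bound \cite[Theorem~1]{JV}. It
involves the quantity
\[
E\ \deff\ \frac16\sum_{a=1}^{r}\binom na
\Biggl(\,\sum_{b=1}^{r}\ \sum_{j\ge(a+b-r)/2}
\binom aj\binom{n-a}{b-j}-1\Biggr),
\]
which they denote by $e(n,d-1)$. Here $j$ is restricted to
$0\le j\le\min\{a,b\}$. Sorting pairs of words by their weights $a,b$ and
their overlap $j$ shows that $6E$ is the number of ordered pairs of
distinct nonzero words of $B$ whose sum is in $B$. For $d\le2$ we have
$E=0$, and their bound is undefined. In all other cases it follows from
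Proposition~\ref{code}, and so it holds for linear codes.

\begin{theorem}\label{finite}
If $3\le d\le n$, then some binary linear code of length $n$ and minimum
distance at least $d$ has size at least
\[
\frac{2^n}{V}\cdot\frac{\log_2V-\log_2\sqrt E}{10}.
\]
\end{theorem}

\begin{proof}
We first show that $T=T(\zero)$, by a standard compression argument. Let
$u_i=1$, and let $u'$ be $u$ with this bit cleared. Fix $x,y,w$ outside
position $i$, so that these partial words have weight at most $r$ and their
sum agrees with $u$. If one of them has weight less than $r$, then flipping
its $i$th bit matches the completions in $B^3$ of sum $u$ with those of sum
$u'$. Otherwise all three $i$th bits must be $0$, and no completion has sum
$u$. Thus $T(u)\le T(u')$, and by iteration $T(u)\le T(\zero)$.

Counting separately the triples that contain $\zero$ gives $T=6E+3V-2$.
Every nonzero $x\in B$ is the first word of a pair counted by $6E$: as the
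second word, take a unit vector in the support of $x$ if $|x|\ge2$, and any
other unit vector if $|x|=1$. Hence $3V-2\le4(V-1)\le24E$, and $T\le30E$.
It follows that
\[
\frac{\log_2V-\log_2\sqrt E}{10}
\ \le\ \frac{\log_230}{20}+\frac{L}{20\ln2}
\ \le\ \frac12+\frac L8
\ \le\ \max\Bigl\{1,\frac L4\Bigr\}.
\]
Proposition~\ref{code} attains the factor $L/4$. The factor $1$ is attained
by any maximal linear code $C$ with $C\cap B=\{\zero\}$, since maximality
forces $C+B=\F_2^n$.
\end{proof}

The same count works over any finite field. It gives a short proof of the
following theorem of Yuan and Zhu~\cite{YZ2}, whose nonlinear version is
due to Vu and Wu~\cite{VW}.

\begin{theorem}\label{qary}
Fix a prime power $q$ and $0<\delta_0<1-1/q$, and let
$r=\lfloor\delta_0n\rfloor$. There is a constant $c>0$ such that, for all
large $n$, some linear code in $\F_q^n$ of minimum distance greater than
$r$ has size at least $cn\,q^n/\sum_{i=0}^r\binom ni(q-1)^i$.
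\end{theorem}

\begin{proof}
Define $B$, $V$, $T$, $L$, and bad sets as before, over $\F_q$. In the
proof of Proposition~\ref{code}, take $\lambda=V/q^m\in[L/q,L)$, and let
$K$ contain one generator of each one-dimensional subspace in
$B\cap\ker H$. Since $B$ is closed under scalar multiplication, a minimal
dependence in $K$ yields, after rescaling, a bad set in $\ker H$. Thus
\eqref{eq:union} still holds, and we obtain a code of size at least
$q^{n-m-1}\ge q^nL/(q^2V)$.

Put $s=q-1$, $\delta=r/n$, and $t=\delta/(s(1-\delta))<1$. The argument for
\eqref{eq:volume} gives $V\ge\binom nr s^r\ge t^{-r}(1+st)^n/(4r)$. In the
proof of Lemma~\ref{triples}, a coordinate contributes
\[
1+3sz^2+s(s-1)z^3\quad\text{if }u_i=0,\qquad
3z+3(s-1)z^2+(s^2-s+1)z^3\quad\text{if }u_i\ne0 .
\]
The difference is again $(1-z)^3$. Taking $z=t^{2/3}$, we find that
\[
\frac{T}{V^2}\ \le\ (4r)^2
\Bigl(1-\frac{s\,(2t+t^2-3t^{4/3})}{(1+st)^2}\Bigr)^{n}.
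\]
Here $2t+t^2>3t^{4/3}$, by the inequality of arithmetic and geometric means
for $t,t,t^2$. Since $t$ tends to a limit in $(0,1)$, we conclude that
$L=\Omega(n)$.
\end{proof}

\begin{remark}
For binary codes with $r/n\to\delta_0\in(0,1/2)$, the count also recovers
the better factor $(1-\zeta)R/4$ of Saglam~\cite{Saglam}, where
$R=\ln(2^n/V)=\Theta(n)$ and $\zeta\in(0,1)$ is fixed. Let $T_j$ be defined
like $T$, for $j$-tuples. The proof of Lemma~\ref{triples} with $z=t$,
followed by \eqref{eq:volume}, gives
\[
T_j\ \le\ t^{-jr}\Bigl(\frac{(1+t)^j+(1-t)^j}{2}\Bigr)^n
\ \le\ (4rV)^j\,2^{-n}\bigl(1+(1-2\delta)^j\bigr)^n .
\]
Run the proof of Proposition~\ref{code} with
$(1-\zeta)R/2\le\lambda<(1-\zeta)R$. Bad sets of size $k<j$ contribute at
most $jn^je^{-L}$ to the union bound. For $k\ge j$ there are at most
$V^{k+1-j}T_j/k!$ bad sets of size $k$, and together these contribute at
most $(4r)^j(1+(1-2\delta)^j)^ne^{-\zeta R}$. If $j$ is a large enough
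constant, both contributions tend to zero.
\end{remark}

We close with two questions. The proof uses the vector space structure
throughout. Is there an equally short argument for constant-weight codes,
where a gain of order $n$ is known by graph-theoretic methods~\cite{KLT}?
Also, an independent set of words has at most $n$ elements, so
Proposition~\ref{code} cannot gain more than a factor of order $n$. Can the
binary Gilbert--Varshamov bound be improved by a superlinear factor when
$d/n$ is fixed in $(0,1/2)$?

\end{document}
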